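# Bang-bang theorems for decreasing paths of polygons and polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulp, Ochanine, Richard, Robert and Whitman proved that an $n$-gon attainable by a decreasing path can be reached in fewer than $5n$ pull-in moves. We show that the optimal bound is $7n/2+O(\sqrt n)$. We also extend the finiteness statement, for non-degenerate containment, to polytopes of every dimension. For this we prove that every embeddable stochastic matrix, of any size, is a finite product of elementary stochastic matrices. The case of $3\times3$ matrices is due to Johansen and Ramsey.

## 1. Introduction

An $n$-tuple $P=(p_i)_{i=1}^n$ of points of $\mathbb R^d$ will be called a *polytope* with $n$ vertices, or an *$n$-gon* if $d=2$. We write $P'\preccurlyeq P$ if $\mathrm{co}(P')\subseteq\mathrm{co}(P)$. A continuous path $t\mapsto P(t)$ is *decreasing* if $P(t')\preccurlyeq P(t)$ whenever $t'\ge t$. Its last point is then said to be *attainable* from its first. The simplest such paths are the *pull-in moves*, in which one vertex $p_i$ slides to a point of a segment $[p_i,p_j]$ and the others stay fixed.

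**Bang-Bang Problem.** Can an attainable polytope be reached by finitely many pull-in moves? How many are needed?

If the vertices are written as the rows of a matrix, a pull-in move is left multiplication by an *elementary stochastic matrix* $I+c(E_{ij}-E_{ii})$, with $i\ne j$ and $0\le c\le1$. For simplices the problem is thus a question on Markov processes. A stochastic matrix is *embeddable* if it is a transition matrix of a continuous-time, not necessarily homogeneous, Markov process. Is every such matrix a finite product of elementary ones?

Johansen [J2] proved this for matrices in the interior of the embeddable set. Johansen and Ramsey [JR] proved it for all embeddable $3\times3$ matrices. Frydman [Fr] found a $3\times3$ matrix that needs seven factors, and Robert [R] recently showed that seven always suffice. To our knowledge, the question has remained open for every $n\ge4$.

The planar problem for $n\geq4$ was solved by Kulp, Ochanine, Richard, Robert and Whitman [K]. Say that $P'$ is *degenerately contained* in $P$ if $P'\preccurlyeq Q\preccurlyeq P$ for some $Q$ with fewer than $n$ vertices. By [K, Theorem 1.1], a degenerately contained $n$-gon is attainable in fewer than $5n$ moves, and for $n\ge4$ any other attainable $n$-gon is attainable in at most $2n$ moves. The authors expected that $5n$ could be lowered. We determine the best coefficient.

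**Theorem 1.1 (Planar Bang-Bang Theorem).** *For $n\ge4$, let $N_n$ be the least number such that, for all $n$-gons $P$, every $n$-gon attainable from $P$ is attainable in at most $N_n$ pull-in moves. There is an absolute constant $C$ such that*
$$\frac{7n}{2}-C\sqrt n\;\le\;N_n\;\le\;\frac{7n+3}{2}.$$

Our second theorem leaves the plane.

**Theorem 1.2 (Bang-Bang Theorem in all dimensions).**

1. *For every $n$ there is a constant $C_n$ such that every embeddable $n\times n$ stochastic matrix $D$ is a product of at most $C_n(1+\log(1/\det D))$ elementary stochastic matrices.*
2. *Let $P$ and $P'$ be polytopes with $n$ vertices in $\mathbb R^d$. If $P'$ is attainable from $P$ and not degenerately contained in $P$, then it is attainable in finitely many pull-in moves.*

By the Tarski–Seidenberg theorem, it follows that the embeddable matrices with determinant at least a given $\delta>0$ form a semialgebraic set. The constant $C_n$ comes from a compactness argument and is not explicit. We do not know whether the dependence on the determinant can be removed when $n\ge4$, and we do not treat degenerate containment when $d\ge3$.

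Theorem 1.1 is proved in Section 3. The upper bound uses three tools from [K]: push-out moves, the broken line construction, and the use of a spare vertex to permute the others.

The proof of Theorem 1.2 occupies Sections 4–8. It is enough to treat boundary points of the embeddable set that are touched by an exterior ball. At these points there are first and second order conditions of optimality. They yield a finite factorization, by an argument in the spirit of Goh's condition [Goh]. The main task is to bound its length uniformly. Using the index of the second variation for such a bound is an idea of Agrachev and Gamkrelidze [AG]. Here it works only when the relevant factors have roughly constant size on a logarithmic scale. We combine it with a first order obstruction to rapid growth, and a recurrence argument shows that one of the two always applies.

## 2. Decreasing paths and Markov processes

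Let $U(t)$, $0\le t\le T$, be a bounded measurable family of $n\times n$ matrices with nonnegative off-diagonal entries. Its *evolution* $g(s,t)$, $s\le t$, is defined by
$$\partial_t\, g(s,t)=g(s,t)U(t),\qquad g(s,s)=I.$$
Each $g(s,t)$ is nonnegative, with positive diagonal and positive determinant. The evolution is stochastic if the rows of $U$ sum to zero.

We use two published facts.

- The embeddable matrices are exactly the matrices $g(0,T)$ of stochastic evolutions [Go].
- A nonsingular stochastic matrix is embeddable if and only if it is a limit of products of elementary stochastic matrices [J1, Theorem 1.9]. In particular, the embeddable matrices form a semigroup that is closed among the nonsingular stochastic matrices.

A polytope is *set-convex* if no vertex is a convex combination of the others. The next lemma is a version of the lifting theorem of [K, Section 4] that holds in any dimension.

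**Lemma 2.1.** *If a decreasing path from $P$ to $P'$ consists of set-convex polytopes, then $P'=DP$ for an embeddable matrix $D$.*

*Proof.* By compactness we may restrict to a short time interval. On it there are linear functionals $\varphi_i$ with $\varphi_i(p_i(t))\ge\varphi_i(p_j(t))+1$ for all $j\ne i$ and all $t$.

Take a partition $(t_k)$ of the interval and write $P(t_k)=D_kP(t_{k-1})$ with $D_k$ stochastic. Then
$$1-(D_k)_{ii}\le\varphi_i(p_i(t_{k-1}))-\varphi_i(p_i(t_k)).$$
Hence $\sum_k\|D_k-I\|$ is bounded independently of the partition, and $\max_k\|D_k-I\|$ tends to $0$ with the mesh.

Replacing each $D_k$ by $\exp(D_k-I)$ changes their product by $O(\sum_k\|D_k-I\|^2)$, which tends to $0$. The new product is embeddable, and its determinant is bounded away from $0$. Any limit point of these products can serve as $D$. ∎

## 3. Degenerate polygons

Throughout this section $d=2$ and $n\ge4$. We refer to the labelled vertices of the moving polygon as *tokens*. The inverse of a pull-in move is a *push-out*: one token moves directly away from another. If two tokens coincide, either can be pushed out to any point.

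### The upper bound

**Lemma 3.1.** *Let $H$ be a convex polygon. Let $P'$ be a non-collinear $n$-gon in the interior of a convex polygon that has fewer than $n$ vertices and is contained in $H$. Then there is a convex counterclockwise polygon $Q=(x_1,\dots,x_m)$, with $m<n$, inscribed in $H$ and containing $P'$, such that*

1. *each half-open counterclockwise edge $[v,v')$ of $H$ contains at most one $x_k$;*
2. *for each $k<m$, the open edge $(x_k,x_{k+1})$ contains a vertex of $P'$.*

*Proof.* Pushing out the vertices of the intermediate polygon gives an inscribed counterclockwise polygon $(y_1,\dots,y_l)$, with $l<n$, that contains $P'$.

For $x\in\partial H$, let $\pi(x)$ be the other end of the chord from $x$ that touches $\mathrm{co}(P')$ and has it on its left. Put $x_1=y_1$ and $x_{k+1}=\pi(x_k)$. Stop at the first $m$ for which $x_1$ lies on the counterclockwise arc $(x_m,\pi(x_m)]$. This is the broken line construction of [K].

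The map $\pi$ preserves cyclic order, and $\pi(y_k)$ is at or beyond $y_{k+1}$. So each $x_k$ is at least as far along $\partial H$ as $y_k$, and $m\le l$. The polygon $Q$ has $P'$ to the left of each edge, and it satisfies (2).

For $k<m$ the chord $[x_k,x_{k+1}]$ meets the interior of $H$. Thus (1) can fail only if $x_m$ precedes $x_1$ in the same half-open edge $[v,v')$. In that case, repeat the construction with $(y_k)$ replaced by the larger polygon $(v',x_2,\dots,x_m)$. The new starting point is a vertex of $H$, so (1) holds. ∎

**Proposition 3.2.** *An $n$-gon $P'$ degenerately contained in $P$ is attainable in at most $(7n+3)/2$ pull-in moves.*

*Proof.* Write $P'=DEP$, with $D$ and $E$ stochastic of sizes $n\times(n-1)$ and $(n-1)\times n$. The pairs $(P,P')$ that can be joined by a given number of moves form a closed set. After perturbing $D$, $E$ and $P$, we may therefore assume that $D$ has positive entries and $P'$ is not collinear.

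Apply Lemma 3.1 with $H=\mathrm{co}(P)$. We go from $P'$ to $P$ by push-outs, in three stages.

**Stage 1: reaching the vertices of $Q$.** Choose a token $z_k\in(x_k,x_{k+1})$ for each $k<m$. At least two other tokens remain. A line through these two meets $\mathrm{co}(Q)$ in a segment that has an endpoint outside the open edge $(x_m,x_1)$. So one of them, $y$, can be pushed by the other onto an edge $[x_k,x_{k+1}]$ with $k<m$.

In two more moves, $y$ and $z_k$ push each other to $x_k$ and $x_{k+1}$. Working away from this edge in both directions, we push each remaining $z_j$ along its edge to an unoccupied vertex. All vertices of $Q$ are now occupied, after $m+1$ moves.

Each of the other $n-m$ tokens is pushed to $\partial Q$ and then along an edge to a vertex. This stage uses at most $2n-m+1$ moves.

**Stage 2: permuting.** For each vertex $v$ of $H$, fix a token whose final position is $v$. If $x_k\in[v,v')$, call this token the *owner* of $x_k$. By Lemma 3.1(1), the $m$ owners are distinct.

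At each $x_k$ choose one token as a *guard*. The other tokens are *free*: each shares its position with a guard, so it can be moved anywhere. As long as some owner is free, move it to its own vertex, where it replaces the guard.

When this stops, all guards are owners, and the misplaced ones are permuted in cycles of length at least two. For each cycle, let a non-owner replace one of its guards, and resume the process until the non-owner is free again. Each owner moves at most once, and there are at most $m/2$ cycles. This stage uses at most $3m/2$ moves.

**Stage 3: reaching $P$.** Suppose first that some half-open edge of $H$ contains no $x_k$. Move the $n-m$ non-owners to their final positions. The initial vertex of every such edge is then occupied. Go clockwise around $H$ from one of these vertices. On meeting $x_k\in[v,v')$, push its owner to $v$, using the token that is by then at $v'$.

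If instead every half-open edge contains some $x_k$, first send one non-owner to a vertex of $H$, and start the round there. At the end it shares that vertex with an owner, and it can leave for its final position. This stage uses at most $n+1$ moves.

The total is at most $3n+m/2+2\le(7n+3)/2$. ∎

### The lower bound

Let $P$ be a convex counterclockwise $n$-gon, and put $m=n-1$. Let $x_1=x_{m+1}=p_1$. For $2\le k\le m$, let $x_k$ be the midpoint of $[p_k,p_{k+1}]$. Put $Q=(x_1,\dots,x_m)$, and let $r_k$ be the midpoint of $[x_k,x_{k+1}]$. Then $R=(x_1,r_1,\dots,r_m)$ is a convex $n$-gon.

**Lemma 3.3.** *If $R\preccurlyeq Q'\preccurlyeq P$ and $\mathrm{co}(Q')$ has at most $m$ extreme points, then $\mathrm{co}(Q')=\mathrm{co}(Q)$.*

*Proof.* The chord $[x_k,x_{k+1}]$ cuts a closed triangular cap from $\mathrm{co}(P)$. These $m$ caps meet only at the points $x_k$. Since $r_k\in\mathrm{co}(Q')$, either both $x_k$ and $x_{k+1}$ are extreme points of $\mathrm{co}(Q')$, or some other point of the $k$-th cap is.

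Let $j$ be the number of points $x_k$ that are extreme. We have $j\ge1$, because $x_1=p_1$. If $j<m$, the first alternative holds for at most $j-1$ caps. This gives at least $j+m-(j-1)>m$ extreme points. Hence $j=m$. ∎

*Proof of Theorem 1.1.* The upper bound follows from Proposition 3.2 and the bound $2n$ of [K] for non-degenerate containment.

For the lower bound we may assume that $n$ is large. Put $L=\lceil\sqrt n\rceil$. Cut $\{2,\dots,n\}$ into consecutive blocks of length $L$ and a remainder. Let $\sigma$ be the permutation that reverses each block and fixes the other indices. Define $P'$ by placing token $\sigma(k)$ at the $k$-th vertex of $R$. It is degenerately contained in $P$, hence attainable.

Consider a sequence of nontrivial pull-in moves from $P$ to $P'$, viewed as a continuous path. While the polygon is set-convex, the orientation of every triple of tokens is constant. So there are a first time $t_1$ and a last time $t_2$ at which it is not set-convex. By Lemma 3.3, the convex hull is $\mathrm{co}(Q)$ throughout $[t_1,t_2]$.

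Token $1$ stays at $p_1$ before $t_1$ and after $t_2$. Passing to the limit in the cyclic order, we find that $x_k$ is occupied

- at time $t_1$ by the token $\varphi(k)=k+\alpha(k)$,
- at time $t_2$ by the token $\psi(k)=\sigma(k+\beta(k))$,

for some nondecreasing functions $\alpha,\beta$ with values in $\{0,1\}$.

The tokens $\varphi(2),\dots,\varphi(m)$ account for $n-2$ moves that begin before $t_1$. The tokens $\psi(2),\dots,\psi(m)$ account for $n-2$ moves that end after $t_2$.

Call $\{k,l\}$ a *swap* if $k\ne l$, $\psi(k)=\varphi(l)$ and $\psi(l)=\varphi(k)$. Distinct swaps are disjoint. On all blocks $\{u+1,\dots,u+L\}$ but two, $\alpha$ and $\beta$ are constant. On such a block, each $k$ with $u+2\le k\le u+L-2$ forms a swap with
$$l=2u+L+1-k-\alpha-\beta,$$
unless $l=k$. There are therefore at least $n/2-O(\sqrt n)$ swaps.

For all swaps but one, $x_k$ and $x_l$ are singly occupied at time $t_1$. They are extreme points, so a token can reach them only at the end of a move. Each of the two tokens must arrive at the other's place. Moreover, both places stay occupied, so the first of the two tokens to leave must have been relieved by a third. Thus at least three moves end at $x_k$ or $x_l$ during $(t_1,t_2]$.

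At most one move has been counted twice. The number of moves is at least $2n+3n/2-O(\sqrt n)$. ∎

## 4. The semigroup of evolutions

We now turn to Theorem 1.2. An *arrow* is a pair $e=(i,j)$ of distinct indices in $\{1,\dots,n\}$. We put $E_e=E_{ij}$ and $X_e(a)=I+aE_e$ for $a\ge0$. As in [R], it is convenient to drop the condition on row sums.

Let $\mathcal S$ be the semigroup of all matrices $g(0,T)$, where $g$ is an evolution, stochastic or not. It contains the $X_e(a)$ and the positive diagonal matrices.

Given $g$, let $\Delta(t)$ be the diagonal matrix of row sums of $g(t,T)$. Then $\Delta(s)^{-1}g(s,t)\Delta(t)$ is a stochastic evolution. Hence $\mathcal S$ consists of the products $A=\Delta D$ with $\Delta$ positive diagonal and $D$ embeddable. In particular, $\mathcal S$ is closed in $GL_n(\mathbb R)$. We put $\chi(A)=-\log\det D$.

The *length* $|A|\le\infty$ is the least $k$ such that
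$$A=\Delta X_{e_1}(a_1)\cdots X_{e_k}(a_k)$$
with $\Delta$ positive diagonal. Conjugating $X_e(a)$ by such a $\Delta$ only rescales $a$, so length is subadditive. The normalization by row sums shows that $|\Delta D|\le k$ if and only if $D$ is a product of $k$ elementary stochastic matrices. Hence $\{A:|A|\le k\}$ is closed in $GL_n(\mathbb R)$.

A matrix is *reducible* if a permutation of the indices makes it block upper triangular.

**Lemma 4.1.** *Suppose that Theorem 1.2(1) holds for all sizes less than $n$. Then there is $L_0$ such that $|D|\le L_0$ for every reducible embeddable $n\times n$ matrix $D$ with $\det D\ge1/2$.*

*Proof.* Let $D=g(0,T)$ be block upper triangular, with $g$ stochastic. Since diagonal entries are positive, all $g(s,t)$ have the same block form, and so does $U$ almost everywhere. Let $G(s,t)$ be the block diagonal part of $g(s,t)$. Its blocks are substochastic evolutions with determinant at least $1/2$. By hypothesis, $|G(s,t)|$ is bounded in terms of $n$.

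By variation of constants,
$$D-G(0,T)=\int_0^T\sum_e U_e(t)\,G(0,t)E_eG(t,T)\,dt,$$
where $e$ runs over the arrows from the first block to the second. The matrices $G(0,t)E_eG(t,T)$ form a compact set of nonzero nonnegative matrices, so they generate a closed convex cone. By Carathéodory's theorem, the integral is a nonnegative combination of $k\le n^2$ of them. Let these have times $t_1\le\dots\le t_k$, arrows $e_r$ and coefficients $a_r$. Then
$$D=G(0,t_1)X_{e_1}(a_1)G(t_1,t_2)\cdots X_{e_k}(a_k)G(t_k,T),$$
because the terms with two factors $E_{e_r}$ vanish. ∎

## 5. Extremal words

Call $A\in\mathcal S$ *proximal* if it is a nearest point of $\mathcal S$, in the Frobenius norm, to some matrix $Y\notin\mathcal S$. Proximal points are dense in the boundary of $\mathcal S$ in $GL_n(\mathbb R)$.

Throughout this section $A$ is proximal, and $\Omega=(A-Y)^{\mathsf T}\ne0$. Then $\operatorname{tr}(\Omega(A'-A))\ge-\frac12\|A'-A\|^2$ for all $A'\in\mathcal S$.

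To a factorization $A=A_1A_2$ in $\mathcal S$ we attach the nonzero matrix $M=A_2\Omega A_1$. There is a constant $C$, depending on the factorization, such that
$$A_1(I+X)A_2\in\mathcal S\quad\Longrightarrow\quad\operatorname{tr}(MX)\ge-C\|X\|^2.\tag{5.1}$$
Taking $X=\pm\varepsilon E_{ii}$ and $X=\varepsilon E_{ij}$ shows that $M$ is nonnegative with zero diagonal.

**Lemma 5.1.** *Let $A=\Delta g(0,T)$ and $t_0<T$. Then $g(t_0,t)$ is reducible for some $t>t_0$.*

*Proof.* Let $\mathcal G$ be the set of arrows $f$ with $\int_{t_0}^tU_f>0$ for all $t>t_0$. If the lemma fails, then $\mathcal G$ is strongly connected. Take $A_1=\Delta g(0,t_0)$ and $A_2=g(t_0,T)$.

Fix $f=(q,r)\in\mathcal G$ and $t>t_0$, and put $\mu=\int_{t_0}^tU_f$. For $|x|\le\mu$, let $g_x$ be the evolution obtained by multiplying $U_f$ by $1-x/\mu$ on $[t_0,t]$. Then
$$g_x(t_0,t)\,g(t_0,t)^{-1}=I-xZ_t+x^2B_t+O(x^3).$$
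Here $Z_t$ is an average of the matrices $g(t_0,s)E_fg(t_0,s)^{-1}$, $t_0\le s\le t$, and $2B_t$ is an average of products of two of them. As $t\to t_0$, we have $Z_t\to E_f$ and $2B_t\to E_f^2=0$. Since $x$ can have either sign, (5.1) gives $\operatorname{tr}(MZ_t)=0$. In the limit, $M_{rq}=0$.

Now suppose that $M_{qp}=0$ for some $p\ne q,r$. For $\eta>0$ and small $x>0$, apply (5.1) with
$$I+X=X_f(x)\,X_{(p,q)}(\eta x)\,g_x(t_0,t)\,g(t_0,t)^{-1}.$$
The coefficient of $x$ in $X$ is $E_f-Z_t+\eta E_{pq}$, and it contributes nothing to $\operatorname{tr}(MX)$. The coefficient of $x^2$ tends to $-\eta E_{pr}$ as $t\to t_0$. Divide by $x^2$, let $x\to0$, and then let $t\to t_0$. We get $-\eta M_{rp}\ge-C\eta^2$ for all $\eta>0$. Hence $M_{rp}=0$.

Thus $M_{qp}=0$ implies $M_{rp}=0$, for every $p$ and every $(q,r)\in\mathcal G$. Since $M_{pp}=0$ and $\mathcal G$ is strongly connected, $M=0$. This is a contradiction. ∎

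A *word* of length $K$ is a sequence of *letters* $(e_r,a_r)$, $1\le r\le K$. Each letter has an arrow $e_r=(i_r,j_r)$ and an *amount* $a_r>0$. For integers $0\le s\le t\le K$ we now write
$$g(s,t)=X_{e_{s+1}}(a_{s+1})\cdots X_{e_t}(a_t).$$
The word is *$L$-connected* if the arrows of any $L$ consecutive letters form a strongly connected graph on $\{1,\dots,n\}$.

**Definition 5.2.** A word is *extremal* if there are nonzero matrices $M(0),\dots,M(K)$ with the following properties.

- **(E1)** Each $M(r)$ is nonnegative with zero diagonal, and $M(s)g(s,t)=g(s,t)M(t)$ for $s\le t$.
- **(E2)** $M(r)_{j_ri_r}=0$ for $1\le r\le K$.
- **(E3)** The quadratic form $q(\delta)=\sum_{r<r'}q_{rr'}\delta_r\delta_{r'}$ on $\mathbb R^K$, with
$$q_{rr'}=\big(g(r,r')^{-1}\big)_{j_{r'}i_r}\,\big(M(r)g(r,r')\big)_{j_ri_{r'}},$$
is not positive definite on any subspace of dimension $n^2+1$.

Any stretch of consecutive letters in an extremal word is again extremal.

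**Lemma 5.3.** *If $A=A_1\,g(0,K)\,A_2$ for a word and some $A_1,A_2\in\mathcal S$, then the word is extremal.*

*Proof.* Put $M(r)=g(r,K)A_2\Omega A_1g(0,r)$. Then (E1) holds, and (E2) follows from (5.1) because $a_r$ can be varied in both directions.

Put $Z_r=g(0,r)E_{e_r}g(0,r)^{-1}$. Replacing each $a_r$ by $a_r+\varepsilon\delta_r$ multiplies $g(0,K)$ on the left by $\prod_r(I+\varepsilon\delta_rZ_r)$. Suppose that $\sum_r\delta_rZ_r=0$, a condition of codimension at most $n^2$. Squaring it and using $Z_r^2=0$ gives
$$\sum_{r<r'}\delta_r\delta_{r'}Z_rZ_{r'}=-\sum_{r<r'}\delta_r\delta_{r'}Z_{r'}Z_r.$$
By (5.1), the left side has nonnegative trace against $M(0)$. Since $\operatorname{tr}(M(0)Z_{r'}Z_r)=q_{rr'}$, we obtain $q(\delta)\le0$. This proves (E3). ∎

## 6. Weights of walks

Throughout this section we fix a word of length $K$, with amounts at most $1$, and matrices $M(r)$ satisfying (E1). In this section and the next, logarithms are to base $2$.

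A *window* $J=[s,t]$ consists of the times $s,\dots,t$ and the letters $s+1,\dots,t$. Let $\mu_e(J)$ be the largest amount of a letter in $J$ with arrow $e$, or $0$ if there is none. Put
$$\ell_e(J)=-\log\mu_e(J),\qquad\ell_r=-\log a_r.$$

A *walk* is a possibly empty sequence of arrows, each starting where the previous one ends. For a walk $\gamma$ from $p$ to $q$ and a time $\tau\in J$, define
$$\mu_\gamma(J)=\prod_{e\text{ in }\gamma}\mu_e(J),\qquad M_\gamma(\tau)=M(\tau)_{qp},\qquad v_\gamma(J,\tau)=\mu_\gamma(J)M_\gamma(\tau).$$

Let $c_e(J)$ be the maximum of $v_\gamma(J,\tau)$ over all $\tau\in J$ and all walks $\gamma$ containing $e$. Put
$$c(J)=\max_ec_e(J),\qquad\sigma_e(J)=\log\frac{c(J)}{c_e(J)}.$$
Then $v_\gamma(J,\tau)\le c(J)$ for every walk. If the arrows in $J$ are strongly connected, then $c(J)>0$.

The *mirror image* of the word is obtained by reversing the order of the letters, reversing each arrow, and replacing $M(r)$ by $M(K-r)^{\mathsf T}$. It again satisfies (E1), and the numbers $\ell_e$, $c_e$, $\sigma_e$ carry over to it.

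**Lemma 6.1.** *There is $\kappa=\kappa(n,K)\ge\log(4K)$ such that the following hold for every window $J=[s,t]$.*

1. *For each arrow $e$ and each $\tau\in J$ there is a walk $\gamma=\alpha e\alpha'$, with $\alpha,\alpha'$ of length less than $n$, such that $v_\gamma(J,\tau)\ge2^{-\kappa}c_e(J)$. If $\tau=s$, we can take $\alpha'$ empty.*
2. *For each walk $\gamma$ there is a walk $\alpha$ of length less than $n$ such that $M_\gamma(t)\le2^\kappa\mu_\alpha(J)M_{\alpha\gamma}(s)$.*
3. *For letters $r<r'$ of $J$ there is a walk $\gamma=\alpha e_{r'}\beta e_r$ such that $\mu_{e_r}(J)\mu_{e_{r'}}(J)\,|q_{rr'}|\le2^\kappa v_\gamma(J,r)$.*

*Proof.* Write $\lesssim$ and $\approx$ for entrywise comparison up to constants that depend only on $n$ and $K$. Let $W_{pq}$ be the maximum of $\mu_\gamma(J)$ over walks from $p$ to $q$. It is attained on a walk of length less than $n$, and $W^2\approx W$.

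For $s\le s'\le t'\le t$, we have $I\le g(s',t')\lesssim W$ and $|g(s',t')^{-1}|\lesssim W$, where the absolute value is entrywise. This gives (3).

Also $g(s,t)\ge I+\sum_e\mu_e(J)E_e$, so $g(s,t)^n\approx W$. By (E1) it follows that $M(s)W\approx WM(t)$, and hence $WM(s)W\approx M(s)W$.

For $\tau\in J$, the identity $M(s)g(s,\tau)=g(s,\tau)M(\tau)$ gives
$$M(\tau)\lesssim M(s)W,\qquad M(s)\lesssim WM(\tau).$$
The first inequality, with $\tau=t$, is (2). Together they show that $WM(\tau)W\approx M(s)W$ for all $\tau\in J$. Therefore, for $e=(i,j)$,
$$c_e(J)\approx\mu_e(J)\,(WM(\tau)W)_{ji}\approx\mu_e(J)\,(M(s)W)_{ji},$$
which is (1). ∎

We now prove two obstructions. The first uses the second order condition, and applies when the relevant amounts vary little.

**Lemma 6.2.** *Let $B=2n(n^2+1)(2n+1)$. There is $C_*=C_*(n)$ with the following property. Suppose that the word is extremal, with amounts at most $2^{-\kappa}$. Let $J$ be a window with $c(J)>0$, cut into $B$ consecutive blocks. Let $\theta\ge\kappa$, and suppose that*
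$$\ell_h(J')\le\ell_h(J)+2\theta$$
*for every block $J'$ and every arrow $h$ with $\sigma_h(J)\le2\theta$. Then every arrow $f$ with $\sigma_f(J)\le\theta$ satisfies $\ell_f(J)\le C_*\theta$.*

*Proof.* Scale the matrices $M(r)$ so that $c(J)=1$, and write $\mu=\mu(J)$. The constants $C_1,C_2$ below depend only on $n$. Gather the blocks into $2n(n^2+1)$ groups of $2n+1$ consecutive blocks.

In the middle block of a group, choose a letter $\tau$ with arrow $f$. By Lemma 6.1(1), some walk $\gamma$ through $f$ has $v_\gamma(J,\tau)\ge2^{-2\theta}$. By (E2), $\gamma\ne f$. We can thus write
$$\gamma=\alpha e'e''\alpha',\qquad e'=(i,j),\quad e''=(j,k),\quad f\in\{e',e''\},$$
with $\alpha,\alpha'$ of length less than $n$. Every arrow $h$ of $\gamma$ has $\sigma_h(J)\le2\theta$. So it occurs in every block with an amount at least $2^{-2\theta}\mu_h$.

Choose a letter $r$ with arrow $e''$ in the first block of the group, and a letter $r'$ with arrow $e'$ in the last. There are $n-1$ whole blocks between $r$ and $\tau$, and $n-1$ between $\tau$ and $r'$. Take the successive arrows of $\alpha'$ from the former, and those of $\alpha$ from the latter. Since $M(r)g(r,r')=g(r,\tau)M(\tau)g(\tau,r')$, this gives
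$$\big(M(r)g(r,r')\big)_{ki}\ge2^{-4n\theta}\mu_\alpha\mu_{\alpha'}M_\gamma(\tau).$$
The amounts are at most $1/(4K)$, so $(g(r,r')^{-1})_{jj}\ge1/2$. Hence
$$\mu_{e'}\mu_{e''}\,q_{rr'}\ge2^{-C_1\theta}.\tag{6.1}$$

There are at most $2n$ possible pairs $(e',e'')$. So $R=n^2+1$ of the groups give the same pair. Restrict $q$ to the corresponding letters
$$r_1<r_1'<\dots<r_R<r_R',$$
and rescale the variables by $\delta_{r_u}=\mu_{e''}y_u$ and $\delta_{r_u'}=\mu_{e'}z_u$.

By Lemma 6.1(3), all coefficients are now at most $2^\theta$ in absolute value. Two kinds of coefficient are at most $2^\theta\mu_f$:

- those of two letters with arrow $f$;
- those of a letter with arrow $e'$ and a later letter with arrow $e''$.

Indeed, in both cases the walk in Lemma 6.1(3) contains a closed subwalk through $f$. Deleting this subwalk leaves a walk with the same endpoints, whose value is at most $c(J)=1$.

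Discard these two kinds of coefficient. If the variables belonging to $f$ are listed first, the remaining form has a matrix
$$\begin{pmatrix}0&F\\F^{\mathsf T}&F'\end{pmatrix}.$$
Here $F$ is triangular of size $R$, and its diagonal entries are at least $2^{-C_1\theta-1}$ by (6.1). The matrix is therefore invertible, and its inverse has norm at most $2^{C_2\theta}$. It has an isotropic subspace of half the dimension, so it has $R$ positive eigenvalues, each at least $2^{-C_2\theta}$.

The discarded part has norm at most $2R\,2^\theta\mu_f$. By (E3), this cannot be less than $2^{-C_2\theta}$. Taking logarithms proves the lemma. ∎

The second obstruction uses only (E1). It says that the relevant arrows cannot grow rapidly while none of them decays.

Fix times $s<t<u$ with $c([s,t])>0$. Call a walk *short* if its length is at most $2n$, and define its *slacks* by
$$\mathrm{sl}_t(\gamma)=\log\frac{c([s,t])}{v_\gamma([s,t],s)},\qquad\mathrm{sl}_u(\gamma)=\log\frac{c([s,u])}{v_\gamma([s,u],s)}.$$

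**Lemma 6.3.** *Let $\theta\ge\kappa$, let $\nu\ge1$ be an integer, and put $\Gamma=(2n+5)\nu$. Assume the following.*

1. *Each short walk either has both slacks at most $\theta$, in which case we call it critical, or has both slacks greater than $\Gamma\theta$.*
2. *Each arrow $h$ of a critical walk is old or new. Here old means that $\ell_h([s,t])\le\theta$ and $\ell_h([t,u])\le\theta$, and new means that $\ell_h([s,t])>\ell_h([t,u])+\Gamma\theta$.*
3. *Among the letters $r$ of $[s,t]$ whose arrow is a new arrow of a critical walk, at most $\nu$ have deficit $d_r:=\ell_r-\ell_{e_r}([s,t])\le\Gamma\theta$.*

*Then no critical walk contains a new arrow.*

*Proof.* Suppose otherwise, and consider the letters described in (3). Start from one with deficit $0$. As long as there is an earlier one whose deficit is at most the current deficit plus $(2n+5)\theta$, move to it. By (3), this stops after at most $\nu-1$ steps.

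We reach a letter $\tau$, with arrow $f=(i,j)$ and deficit $d$, such that $d+(2n+5)\theta\le\Gamma\theta$. All earlier letters of this kind have deficit greater than $d+(2n+5)\theta$. Put $\tau'=\tau-1$.

**Step 1: a critical walk ending in $f$.** By Lemma 6.1(1), some walk $\gamma$ through $f$, of length less than $2n$, has $v_\gamma([s,u],\tau')\ge2^{-2\theta}c([s,u])$. By the same lemma, each arrow $h$ of $\gamma$ lies on a short walk with $\mathrm{sl}_u\le3\theta$, and this walk is critical. So $h$ is old or new. In either case $\ell_h([\tau',u])\le\ell_h([s,u])+\theta$. Hence
$$c_f([\tau',u])\ge2^{-(2n+2)\theta}c([s,u]).$$

Apply Lemma 6.1(1) at the initial time of the window $[\tau',u]$. We get a walk $\beta$, of length less than $n$, such that
$$v_{\beta f}([s,u],\tau')\ge2^{-(2n+3)\theta}c([s,u]).\tag{6.2}$$
Lemma 6.1(2), for the window $[s,\tau']$, then gives a walk $\alpha$ with $\mathrm{sl}_u(\alpha\beta f)\le(2n+4)\theta$. Thus $\alpha\beta f$ is critical.

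Since $c([s,u])\ge v_{\alpha\beta f}([s,u],s)$, inequality (6.2) also gives
$$M_{\beta f}(\tau')\ge2^{-(2n+3)\theta}\mu_\alpha([s,t])M_{\alpha\beta f}(s).$$
Multiplying by $\mu_{\beta f}([s,t])$ and using criticality, we obtain
$$v_{\beta f}([s,t],\tau')\ge2^{-(2n+4)\theta}c([s,t]).\tag{6.3}$$

**Step 2: removing $f$.** For $p\ne j$, the $p$-th column of the identity $M(\tau')X_f(a_\tau)=X_f(a_\tau)M(\tau)$ shows that
$$a_\tau M(\tau')_{jp}\le M(\tau')_{ip}.$$
For $p=j$ this holds because the diagonal is zero. Thus $a_\tau M_{\beta f}(\tau')\le M_\beta(\tau')$, where $a_\tau=2^{-d}\mu_f([s,t])$.

Combine this with (6.3), and apply Lemma 6.1(2) to $\beta$. We find a walk $\alpha'$, of length less than $n$, such that
$$\mu_{\alpha'}([s,\tau'])\,\mu_\beta([s,t])\,M_{\alpha'\beta}(s)\ge2^{-d-(2n+5)\theta}c([s,t]).$$
It follows that $\alpha'\beta$ is critical. Since $c([s,t])\ge v_{\alpha'\beta}([s,t],s)$, it also follows that
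$$\mu_{\alpha'}([s,\tau'])\ge2^{-d-(2n+5)\theta}\mu_{\alpha'}([s,t]).$$
So each arrow of $\alpha'$ occurs before $\tau$ with deficit at most $d+(2n+5)\theta$. By the choice of $\tau$, all arrows of $\alpha'$ are old.

**Step 3: comparison.** Put $\Phi(\gamma)=\log\mu_\gamma([s,u])-\log\mu_\gamma([s,t])$. For a critical walk, $\Phi(\gamma)$ is within $\theta$ of $\log c([s,u])-\log c([s,t])$. Hence $\Phi(\alpha\beta f)-\Phi(\alpha'\beta)\le2\theta$.

On the other hand, $\Phi$ is additive and nonnegative, with $\Phi(f)>\Gamma\theta$ and $\Phi(\alpha')\le n\theta$. So the same difference exceeds $(\Gamma-n)\theta>2\theta$. This is a contradiction. ∎

## 7. Recurrence

The goal of this section is Theorem 7.2, which excludes long extremal words with small amounts. We first show that, if such words exist, one of them has very regular amounts.

**Lemma 7.1.** *Fix $n$ and $L$. Suppose that there are $L$-connected extremal words of every length with arbitrarily small amounts. Let $Q\ge2$ be an integer and let $\Lambda\colon\mathbb N\to[2,\infty)$.*

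*Then there is an $L$-connected extremal word, of some length $K$, cut into blocks $J_p=[T_{p-1},T_p]$, $1\le p\le Q$, of length at least $L$, with the following properties. Every arrow $e$ that occurs in the word occurs in each block. It has a type (rising, stable or falling) and an integer $\nu_e$. With*
$$\ell_e^-=\min_p\ell_e(J_p),\qquad\ell_e^+=\max_p\ell_e(J_p),\qquad\omega_e=\ell_e^-/\Lambda(\nu_e),$$
*we have:*

1. *$\omega_e\ge\kappa(n,K)$.*
2. *If $e$ is rising, then $\nu_e=K$ and $\ell_e(J_{p+1})\le\frac12\ell_e(J_p)$.*
3. *If $e$ is stable, then $\nu_e=1$ and $\ell_e^+\le\ell_e^-+\omega_e$.*
4. *All falling arrows have the same $\nu_e=\nu_0$, which is at most the length of any block. If $e$ is falling, $e_r=e$ and $r>T_{p-1}+\nu_0$, then $\ell_r>2\ell_e(J_p)$. In particular, $\ell_e(J_{p+1})\ge2\ell_e(J_p)$.*
5. *If $e$ and $h$ have different types, then $\ell_e^+\le\omega_h$ or $\ell_h^+\le\omega_e$.*

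*Proof.* A *configuration* is a bi-infinite sequence of arrows $(e_r)_{r\in\mathbb Z}$ together with numbers $\rho(r,r')\in[0,\infty]$ for $r,r'\in\mathbb Z$. Configurations form a compact metrizable space, on which the shift acts.

Consider the configurations that are limits of $L$-connected extremal words, with $\rho(r,r')=\lim\ell_r/\ell_{r'}$. Here the words are indexed by intervals exhausting $\mathbb Z$, and their largest amounts tend to $0$. These limits form a nonempty closed invariant set. Let $\mathcal X$ be a minimal nonempty closed invariant subset of it. Every orbit in $\mathcal X$ visits every nonempty open subset with bounded gaps [Fu, Chapter 1]. Since $\rho$ is a limit of ratios, positive finite bounds on it can be multiplied along chains.

**The types.** For an arrow $e$ that occurs in $\mathcal X$, consider the closed set
$$\mathcal Y_e=\{x\in\mathcal X:\ e_0=e,\ \text{and }\rho(r,0)\ge\tfrac12\text{ for all }r>0\text{ with }e_r=e\}.$$
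Call $e$ *rising* if $\mathcal Y_e$ has empty interior in $\mathcal X$. By Baire's theorem, we can fix $x\in\mathcal X$ whose orbit avoids $\mathcal Y_e$ for all rising $e$. In $x$, each occurrence $r$ of a rising arrow is followed by an occurrence $r'$ with $\rho(r',r)<1/2$. By iteration, it is followed by arbitrarily distant occurrences with $\rho(r',r)$ arbitrarily small.

If $e$ is not rising, call $r$ a *marker* of $e$ when the shift of $x$ by $r$ lies in the interior of $\mathcal Y_e$. Markers have bounded gaps. If $r$ is a marker, then $\rho(r',r)\ge1/2$ for all later occurrences $r'$ of $e$. Call $e$ *stable* if $\rho(r',r)$ is bounded over pairs of markers $r<r'$, and *falling* otherwise.

Let $e$ be falling and let $\lambda>0$. There are markers $r<r'$ with $\rho(r',r)>4\lambda$. This is an open condition, so such pairs, with the same value of $r'-r$, recur with bounded gaps. If such a pair lies between a marker $r_0$ and an occurrence $r_1$, then $\rho(r_1,r_0)\ge\lambda$. Consequently
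$$\rho(r_1,r_0)\to\infty\quad\text{uniformly as }r_1-r_0\to\infty,\tag{7.1}$$
for markers $r_0$ and occurrences $r_1$ of $e$.

We can therefore choose $\nu_0$ with the following property, for every falling $e$ and every $T$. Some marker $r_0\in(T,T+\nu_0]$ satisfies $\rho(r_1,r_0)\ge3$ for all occurrences $r_1>T+\nu_0$.

**The blocks.** Choose $T_0$ sufficiently large, and then $T_1,\dots,T_Q$ successively sufficiently large. Put $K=T_Q-T_0$. Finally, take an extremal word that approximates $x$ closely enough and has small enough amounts, and keep its letters $T_0+1,\dots,T_Q$.

Small amounts give (1). Properties (2) and (4) follow from the preceding paragraphs.

For (3), fix a marker $r_0$ of the stable arrow $e$. Along the occurrences $r\to\infty$ of $e$, the lower limit $\lambda$ of $\rho(r,r_0)$ is positive and finite. Given $\eta>0$, we can arrange that all occurrences after $T_0$ have $\rho(r,r_0)>(1-\eta)\lambda$. We can also arrange that each block contains one with $\rho(r,r_0)<(1+\eta)\lambda$. For small $\eta$ this gives (3).

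For (5), we may assume that $e$ precedes $h$ in the list rising, stable, falling. Then $h$ has markers, and $\nu_h$ was fixed before the blocks were chosen.

Suppose first that $\rho(r,r')=\infty$ for every occurrence $r$ of $e$ and every marker $r'$ of $h$. Each block contains a marker of $h$. So a close enough approximation gives $\ell_h^+\le\omega_e$, whatever the value of $\nu_e$.

Suppose next that $\rho(r,r')<\infty$ for one such pair. There are two cases.

- If $e$ is rising, we can arrange that each block contains an occurrence of $e$ with $\rho(\cdot,r')<1/(4\Lambda(\nu_h))$. All occurrences of $h$ after $r'$ have $\rho(\cdot,r')\ge1/2$.
- If $e$ is stable, then $h$ is falling. A marker of $e$ before $r$ has finite $\rho(\cdot,r')$, so $\rho(\cdot,r')$ is bounded on all later markers of $e$. On the occurrences of $h$ it tends to infinity, by (7.1).

In both cases, suitable choices of the $T_p$ give $\ell_e^+\le\omega_h$. ∎

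**Theorem 7.2.** *For all $n\ge2$ and $L$ there are $K$ and $\varepsilon>0$ such that no $L$-connected word of length $K$, with all amounts at most $\varepsilon$, is extremal.*

*Proof.* Suppose otherwise. Let $w$ be the number of short walks plus the number of arrows. With $B$ and $C_*$ as in Lemma 6.2, put
$$Q'=\max(B,2^w+1),\qquad G=Q'w,\qquad\Lambda(\nu)=(C_*+1)\big((2n+5)\nu\big)^{G+2}.$$
By Ramsey's theorem, there is $Q$ such that any colouring of the pairs from $Q+1$ points by sets of arrows has a monochromatic subset of $Q'+1$ points. Take the word given by Lemma 7.1 for these $Q$ and $\Lambda$. From now on, only arrows that occur in this word are considered.

Colour the pair $T_p<T_{p'}$ by the set $\{e:\sigma_e([T_p,T_{p'}])\le\omega_e\}$. Select $Q'+1$ of the times $T_p$ so that all their pairs have the same colour $\mathcal R$. The set $\mathcal R$ is nonempty, since some arrow has $\sigma_e=0$. Choose $f\in\mathcal R$ with $\omega_f$ maximal.

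*Claim.* Let $J$ be a window between two selected times. If $h$ and $f$ have different types and $\sigma_h(J)\le\ell_f^-$, then $\ell_h^+\le\omega_f$.

Indeed, otherwise Lemma 7.1(5) gives $\omega_h\ge\ell_f^+>\omega_f$. Then $h\notin\mathcal R$, and so $\sigma_h(J)>\omega_h\ge\ell_f^-$.

**Case that $f$ is stable.** Use $B+1$ selected times to form a window $J$ with $B$ blocks, and put $\theta=\omega_f$. Let $h$ satisfy $\sigma_h(J)\le2\theta$.

If $h$ is not stable, the claim gives $\ell_h^+\le\theta$. If $h$ is stable, then either $h\in\mathcal R$ and $\omega_h\le\omega_f$, or $\omega_h<\sigma_h(J)\le2\theta$. In all cases $\ell_h^+-\ell_h^-\le2\theta$.

Lemma 6.2 now gives $\ell_f(J)\le C_*\theta$. But $\ell_f(J)\ge\ell_f^-=\Lambda(1)\theta>C_*\theta$, a contradiction.

**Case that $f$ is rising.** Put $\nu=\nu_f$ and $\Gamma=(2n+5)\nu$, and let $s$ be the first selected time. Consider the numbers $\mathrm{sl}_t(\gamma)$ and $\ell_h([s,t])$, where $t>s$ is selected, $\gamma$ is a short walk, and $h$ is an arrow. There are at most $G$ of them. So for some $1\le k\le G+1$, none of them lies in $(\theta,\Gamma\theta]$, where $\theta=\Gamma^k\omega_f$. Note that
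$$\omega_f+\kappa\le\theta,\qquad\Gamma\theta<\ell_f^-.$$

Since $Q'>2^w$, there are selected times $t<u$ after $s$ for which the same walks have slack at most $\theta$, and the same arrows have $\ell_h([s,\cdot])\le\theta$. This gives hypothesis (1) of Lemma 6.3.

Let $h$ be an arrow of a critical walk, so that $\sigma_h([s,t])\le\theta$. If $h$ is not rising, it is old by the claim. If $h$ is rising, then
$$\ell_h([s,u])=\ell_h([t,u])\le\tfrac12\ell_h([s,t]).$$
If $\ell_h([s,t])\le\theta$, then $h$ is old. Otherwise $\ell_h([s,u])>\theta$, hence $\ell_h([t,u])>\Gamma\theta$, and $h$ is new. This gives hypothesis (2). Hypothesis (3) holds because $\nu=K$.

By Lemma 6.1(1), $f$ lies on a short walk with $\mathrm{sl}_t\le\omega_f+\kappa\le\theta$. It is not old, since $\ell_f^->\theta$. This contradicts Lemma 6.3.

**Case that $f$ is falling.** Apply the preceding argument to the mirror image, with $\nu=\nu_0$. The falling arrows now play the part of the rising ones. Only hypothesis (3) needs a new justification.

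A new arrow $h$ has $\ell_h([s,t])>\Gamma\theta$. So a letter $r$ with arrow $h$ and deficit at most $\Gamma\theta$ has $\ell_r<2\ell_h([s,t])$. By Lemma 7.1(4), it is one of the last $\nu_0$ letters of the mirrored window $[s,t]$. Thus (3) holds, and we again contradict Lemma 6.3. ∎

## 8. The Bang-Bang Theorem in all dimensions

*Proof of Theorem 1.2.* We prove (1) by induction on $n$, the case $n=1$ being trivial. Let $n\ge2$, and take $L_0$ from Lemma 4.1. Take $K$ and $\varepsilon$ from Theorem 7.2, with $L=3L_0$. Choose $\eta>0$ such that $\exp\eta\le2$ and $2(\exp\eta-1)\le\varepsilon$. We show that
$$A\in\mathcal S,\ \ \chi(A)<\eta\quad\Longrightarrow\quad|A|\le(K+1)L_0+1.\tag{8.1}$$

**Proximal points.** Let $A=\Delta g(0,T)$ be proximal, with $g$ a stochastic evolution and $\chi(A)<\eta$. Put $t_0=0$. While $t_k<T$, let $t_{k+1}$ be the largest $t\le T$ such that $g(t_k,t)$ is reducible. By Lemma 5.1, $t_{k+1}>t_k$. By Lemma 4.1, each $g(t_k,t_{k+1})$ is a product of at most $L_0$ elementary stochastic matrices, none of which is the identity.

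Suppose that $t_{K+1}$ is defined and less than $T$. For $k<K$, the matrix $g(t_k,t_{k+2})$ is irreducible. In particular, $g(t_k,t_{k+1})\ne I$. Concatenating the factorizations for $k<K$ therefore gives at least $K$ factors. Any $3L_0$ consecutive factors include two complete consecutive factorizations, so their arrows are strongly connected.

Write each factor, with parameter $c$, as a diagonal matrix times $X_e(c/(1-c))$. Move all the diagonal matrices to the left. The product of the numbers $1-c$ is at least $\exp(-\eta)$, so the resulting amounts are at most $2(\exp\eta-1)\le\varepsilon$. The first $K$ letters form an $L$-connected word, and it is extremal by Lemma 5.3. This contradicts Theorem 7.2.

Hence $T$ is reached in at most $K+1$ steps, and $|A|\le(K+1)L_0$.

**Boundary points.** Proximal points are dense in the boundary of $\mathcal S$, the function $\chi$ is continuous, and the matrices of length at most $(K+1)L_0$ form a closed set. So the same bound holds at every boundary point with $\chi<\eta$.

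**Arbitrary points.** Let $A\in\mathcal S$ with $\chi(A)<\eta$. Take the largest $a\ge0$ such that $A'=A(I-aE_{12})$ belongs to $\mathcal S$. It exists because $\mathcal S$ is closed in $GL_n(\mathbb R)$ and $A_{12}-aA_{11}$ must be nonnegative. Then $A'$ is a boundary point.

Since $0\le A'\le A$ and $\det A'=\det A$, we have $\chi(A')\le\chi(A)$. As $A=A'X_{(1,2)}(a)$, this proves (8.1).

Now let $D=g(0,T)$ be embeddable, with $g$ stochastic. Cut $[0,T]$ into at most $1+\eta^{-1}\log(1/\det D)$ intervals, on each of which the evolution has $\chi<\eta$. Applying (8.1) to each interval proves (1).

For (2), consider a decreasing path from $P$ to $P'$. If some polytope on it were not set-convex, its extreme points would show that $P'$ is degenerately contained in $P$. So Lemma 2.1 applies, and $P'=DP$ with $D$ embeddable. By (1), $D$ is a finite product of elementary stochastic matrices, each of which acts as a pull-in move. ∎
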